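\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\Tr}{\operatorname{Tr}}

\title[Covers of distance graphs and Tur\'an's theorem]
{Cyclic covers of finite distance graphs and Tur\'an's theorem in pseudorandom graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sudakov, Szab\'o and Vu proved that Tur\'an's theorem for $K_k$ holds
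relative to every $(n,d,\lambda)$-graph with $\lambda/d=o((d/n)^{k-2})$.
We show that the exponent $k-2$ cannot be replaced by any number below
$k/2$.  For every $k\ge4$ and $\varepsilon>0$ we construct explicit
$(n,d,\lambda)$-graphs with $\lambda=O(\sqrt d)$ and
$d/n=\Theta(n^{-1/(k+1)})$ that become $K_k$-free after the deletion of at
most $\varepsilon d$ edges at each vertex.  For $k\ge5$ this improves the
densities $n^{-1/(k-1)}$ and $n^{-1/5}$ given by the constructions of
Bishnoi, Ihringer and Pepe and of Han, Ihringer and Van Maldeghem.  For
$k=4$ it gives a new proof that the theorem is sharp.  Sharpness for
$k\ge5$ is not decided here.

The graphs are cyclic covers of finite distance graphs, defined by an
alternating form.  A discriminant condition forces a linear relation on
the edges of every transversal $k$-clique of the base, and the cover is
chosen to violate it.  The new eigenvalues are one-variable character sums.
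\end{abstract}

\maketitle

\section{Introduction}

Tur\'an's theorem survives in sparse graphs whose eigenvalues are small
enough.  This paper is concerned with how small they have to be.  An
$(n,d,\lambda)$-graph is a $d$-regular graph on $n$ vertices whose
adjacency eigenvalues, apart from one copy of $d$, have absolute value at
most $\lambda$.  A family of such graphs is \emph{optimally pseudorandom}
if $\lambda=O(\sqrt d)$.  For fixed $k\ge3$, Sudakov, Szab\'o and Vu
\cite{SSV} showed that if
\begin{equation}\label{eq:ssv}
  \frac{\lambda}{d}=o\!\left(\Bigl(\frac dn\Bigr)^{\theta}\right)
\end{equation}
with $\theta=k-2$, then every $K_k$-free subgraph contains at most a
proportion $\frac{k-2}{k-1}+o(1)$ of the edges.  They conjectured that
this condition is sharp.  Our aim is to show that the conclusion fails,
and by the widest possible margin, for every $\theta<k/2$.

The examples depend on the following data.  Fix integers $m\ge k\ge4$, a
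prime $p$, and a power $q$ of $p$, with
\begin{equation}\label{eq:parameters}
  p\equiv5\pmod 8,\qquad p>m^{2k},\qquad q=p^e,\quad e\text{ odd}.
\end{equation}
Put
\[
  F=\F_q,\qquad N=k+1,\qquad r=\lfloor N/2\rfloor,\qquad V=F^N,
\]
and write $\Tr=\Tr_{F/\F_p}$.  A vector $x\in V$ has coordinates
$a_1,b_1,\dots,a_r,b_r$, and one further coordinate $z$ when $N$ is odd.
We equip $V$ with a quadratic form and an alternating form,
\begin{equation}\label{eq:forms}
  Q(x)=\sum_{j=1}^r a_jb_j+z^2,
  \qquad
  \omega(x,x')=\sum_{j=1}^r j\,(a_jb_j'-a_j'b_j),
\end{equation}
the term $z^2$ being absent when $N$ is even.  For distinct \emph{labels}
$s,s'\in[m]=\{1,\dots,m\}$, define elements of $\F_p$ by
\begin{equation}\label{eq:Dg}
  D(s,s')=2(s-s')^2+\sum_{l=2}^{k-3}(s^l-s'^{\,l})^2,
  \qquad
  g(s,s')=s^{k-2}s'^{\,k-1}-s^{k-1}s'^{\,k-2}.
\end{equation}
Let $H$ be the graph on $[m]\times V\times\F_p$ in which $(s,x,\tau)$ and
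$(s',x',\tau')$ are adjacent when $s\ne s'$ and
\begin{equation}\label{eq:adjacency}
  Q(x-x')=D(s,s'),
  \qquad
  \tau'-\tau=\Tr\omega(x,x')-g(s,s').
\end{equation}

\begin{theorem}[Clique-free cover]\label{thm:clique-free}
The graph $H$ contains no $K_k$.
\end{theorem}

What matters in this statement is that $V$ has dimension $k+1$, while the
number $m$ of parts is unrestricted.  The first equation in
\eqref{eq:adjacency} does not by itself exclude cliques.  It only makes
them degenerate, and the second equation detects the degeneracy.

The spectrum of $H$ is governed by twisted spherical averages.  Put
$\psi(u)=\exp(2\pi i\Tr(u)/p)$.  For $D\in F^\times$ and $c\in\F_p$,
define an operator on $\C^V$ by
\begin{equation}\label{eq:T}
  (T_{D,c}f)(x)=\sum_{x':\,Q(x-x')=D}\psi\bigl(c\,\omega(x,x')\bigr)f(x').
\end{equation}
Throughout, $\|\cdot\|$ is the $\ell^2$ operator norm, and $J_X$ is the
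all-ones matrix indexed by a set $X$.

\begin{theorem}[Twisted sphere bound]\label{thm:sphere}
For every $D\in F^\times$,
\[
  \|T_{D,0}-q^{-1}J_V\|\le2q^{k/2},
  \qquad
  \|T_{D,c}\|\le(2k+5)\,q^{k/2}\quad(c\ne0).
\]
\end{theorem}

A sphere in $V$ has about $q^k$ points, so both bounds have square-root
size.  Filling in the $m$ parts of $H$ then produces a pseudorandom graph.

\begin{theorem}[Pseudorandom completion]\label{thm:main}
The graph $H$ is a spanning subgraph of an explicit $(n,d,\lambda)$-graph
$G$ with
\[
  n=mpq^{k+1},\qquad
  \tfrac34mq^k\le d\le\tfrac54mq^k,\qquad
  \lambda=(2k+9)\,mq^{k/2}.
\]
Every vertex lies on at most $2d/m$ edges of $G$ that are not in $H$.
\end{theorem}

\begin{corollary}[Failure of Tur\'an's theorem]\label{cor:turan}
Let $k\ge4$.
\begin{enumerate}
\item For every $\varepsilon>0$ there is an infinite family of
$(n,d,\lambda)$-graphs with
\[
  \lambda=O(\sqrt d),\qquad \frac dn=\Theta\bigl(n^{-1/(k+1)}\bigr),
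\]
each having a $K_k$-free spanning subgraph of minimum degree at least
$(1-\varepsilon)d$.  The implied constants depend only on $k$ and
$\varepsilon$.
\item For every $0\le\theta<k/2$ there are $\delta>0$ and an infinite
family of $(n,d,\lambda)$-graphs satisfying \eqref{eq:ssv}, each having a
$K_k$-free spanning subgraph of minimum degree at least $(1-n^{-\delta})d$.
\end{enumerate}
\end{corollary}

The earlier obstructions that we know of come from pseudorandom graphs that
are themselves $K_k$-free; see \cite{KS,Morris} for surveys.  Alon's
triangle-free graphs \cite{Alon} show that \eqref{eq:ssv} is sharp for
$k=3$.  Han, Ihringer and Van Maldeghem \cite{HIV} recently did the same
for $k=4$, with $K_4$-free graphs of density $\Theta(n^{-1/5})$ in the
split Cayley hexagon.  For general $k$, Alon and Krivelevich \cite{AK}
obtained density $\Theta(n^{-1/(k-2)})$.  Bishnoi, Ihringer and Pepe
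\cite{BIP} raised this to $\Theta(n^{-1/(k-1)})$; see also \cite{MP}.
Together these results rule out $\theta<\max\{2,k/2-1\}$ for $k\ge4$.
Corollary~\ref{cor:turan} improves on them for every $k\ge5$, and it
recovers sharpness for $k=4$ without generalized polygons.

Using a discriminant to constrain cliques is the idea behind \cite{BIP}.
There the discriminant forbids a clique outright.  Here it forces two
vectors attached to a clique to be parallel, which is possible in an
ambient space of larger dimension.  The covers we use are the voltage
graphs of Gross and Tucker \cite{GT}, and their spectra split in the same
way as those of the double covers in \cite{BL}.  The untwisted half of
Theorem~\ref{thm:sphere} is the computation of Medrano, Myers, Stark and
Terras for finite Euclidean graphs \cite{MMST}.

For $k\ge5$ our result does not reach the conjectured exponent $k-2$, and
it makes no claim that $G$ itself is $K_k$-free.
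Section~\ref{sec:equal} explains where the argument needs distinct labels.
Before that, Section~\ref{sec:covers} sets up the covers,
Section~\ref{sec:cliques} determines the shape of a clique in the base, and
Section~\ref{sec:estimate} proves the spectral estimates.

\section{Distance graphs and their cyclic covers}\label{sec:covers}

\subsection{Covers from antisymmetric functions}

All graphs are finite and simple.

\begin{definition}
A \emph{voltage} on a graph $\Gamma$ is an $\F_p$-valued function $v$ on
ordered pairs of adjacent vertices with $v(y,x)=-v(x,y)$.  The cover
$\Gamma^v$ has vertex set $V(\Gamma)\times\F_p$.  Two vertices $(x,\tau)$
and $(y,\sigma)$ are adjacent when $x\sim y$ and $\sigma-\tau=v(x,y)$.
\end{definition}

The vertex $(x,\tau)$ has the same degree as $x$.  We need two elementary
properties of this construction, one for cliques and one for eigenvalues.

\begin{proposition}[Clique criterion]\label{prop:criterion}
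Suppose that for every $k$-clique $y_1,\dots,y_k$ of $\Gamma$ there are
$\alpha,\beta\in\F_p^k$ with
\[
  \sum_i\alpha_i=\sum_i\beta_i=0,
  \qquad
  \sum_{i\ne j}\alpha_i\beta_j\,v(y_i,y_j)\ne0.
\]
Then $\Gamma^v$ contains no $K_k$.
\end{proposition}

\begin{proof}
A clique $(y_1,\tau_1),\dots,(y_k,\tau_k)$ of $\Gamma^v$ projects to a
$k$-clique of $\Gamma$ on which $v(y_i,y_j)=\tau_j-\tau_i$.  If $\alpha$
and $\beta$ have sum zero, then
$\sum_{i,j}\alpha_i\beta_j(\tau_j-\tau_i)=0$.  The terms with $i=j$
vanish, so this contradicts the hypothesis.
\end{proof}

\begin{proposition}[Fourier blocks]\label{prop:blocks}
The adjacency operator of $\Gamma^v$ is the orthogonal direct sum, over
$c\in\F_p$, of the matrices
\[
  A_c(x,y)=
  \begin{cases}
    \exp\bigl(2\pi i\,c\,v(x,y)/p\bigr),&x\sim y,\\
    0,&\text{otherwise}.
  \end{cases}
\]
In this decomposition the all-ones matrix acts as $pJ_{V(\Gamma)}$ for
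$c=0$ and as zero for $c\ne0$.
\end{proposition}

\begin{proof}
Apply both operators to the functions
$(x,\tau)\mapsto f(x)\exp(2\pi ic\tau/p)$.  For different $c$ these form
orthogonal subspaces, and together they span all functions.
\end{proof}

\subsection{The two quadratic spaces}

By \eqref{eq:parameters}, $-1$ is a square in $F$ and $2$ is a nonsquare.
Let $B$ be the symmetric bilinear form on $V$ with $B(x,x)=Q(x)$.  The
\emph{discriminant} of a nondegenerate quadratic space is the square class
of a Gram determinant.  Each plane $(a_j,b_j)$ in \eqref{eq:forms} has Gram
determinant $-1/4$, so $V$ has square discriminant.

The labels are placed in a second quadratic space.  Put
\[
  U=F^{k-3},\qquad
  Q_U(u)=2u_1^2+u_2^2+\dots+u_{k-3}^2,
\]
with associated bilinear form $B_U$.  This space has nonsquare
discriminant.  Send a label to the moment curve,
\[
  \pi(s)=(s,s^2,\dots,s^{k-3})\in U.
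\]
Then \eqref{eq:Dg} reads
\begin{equation}\label{eq:D-as-distance}
  D(s,s')=Q_U\bigl(\pi(s)-\pi(s')\bigr)\qquad(s\ne s').
\end{equation}
As an integer, the expression for $D(s,s')$ in \eqref{eq:Dg} is positive
and at most $(k-2)m^{2k-6}<p$.  Hence $D(s,s')\ne0$ in $F$.

\subsection{The explicit cover}

Extend \eqref{eq:Dg} to equal labels by
\[
  D(s,s)=1,\qquad g(s,s)=0.
\]

\begin{definition}\label{def:graphs}
Let $\Gamma_0$ be the graph on $[m]\times V$ in which $(s,x)$ and
$(s',x')$ are adjacent when $Q(x-x')=D(s,s')$.  Let $\Gamma$ be its
spanning subgraph formed by the edges with $s\ne s'$.  On both graphs put
\begin{equation}\label{eq:voltage}
  v\bigl((s,x),(s',x')\bigr)=\Tr\omega(x,x')-g(s,s'),
\end{equation}
and set $G_0=\Gamma_0^v$.
\end{definition}

Since $D$ is symmetric and never zero, these graphs are undirected and have
no loops.  Since $\omega$ and $g$ are antisymmetric, $v$ is a voltage.  The
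graph $H$ of the introduction is $\Gamma^v$.  It consists of the edges of
$G_0$ that join different labels.

\section{The shape of a clique}\label{sec:cliques}

A $k$-clique of $\Gamma$ has the same mutual distances as $k$ points of
$U$.  Those points satisfy two independent affine relations, because
$\dim U=k-3$.  The corresponding combinations of the clique need not vanish
in $V$, but the discriminants leave them very little room.

\begin{lemma}[Parallel defects]\label{lem:parallel}
Let $\pi_1,\dots,\pi_k$ be points that affinely span $U$, and let
$x_1,\dots,x_k\in V$ satisfy
\[
  Q(x_i-x_j)=Q_U(\pi_i-\pi_j)\qquad\text{for all }i,j.
\]
Then the vectors $\sum_i\alpha_ix_i$, for $\alpha\in F^k$ with
$\sum_i\alpha_i=0$ and $\sum_i\alpha_i\pi_i=0$, form a subspace of $V$ of
dimension at most one.
\end{lemma}

\begin{proof}
Put $Z=\{\alpha\in F^k:\sum_i\alpha_i=0\}$, and define linear maps
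\[
  X:Z\to V,\quad X\alpha=\sum_i\alpha_ix_i,
  \qquad
  \Pi:Z\to U,\quad \Pi\alpha=\sum_i\alpha_i\pi_i.
\]
We have $Q(x_i-x_j)=Q(x_i)+Q(x_j)-2B(x_i,x_j)$, and the first two terms
disappear when summed against $\alpha_i\beta_j$ with $\alpha,\beta\in Z$.
The same holds in $U$.  Therefore
\begin{equation}\label{eq:gram}
  B(X\alpha,X\beta)
  =-\frac12\sum_{i,j}\alpha_i\beta_j\,Q(x_i-x_j)
  =B_U(\Pi\alpha,\Pi\beta).
\end{equation}

The map $\Pi$ is surjective.  Choose a complement $Z_0$ to $\ker\Pi$ in
$Z$, and put $W=X(Z_0)$.  By \eqref{eq:gram} and the nondegeneracy of
$B_U$, the map $X$ is injective on $Z_0$ and $W$ is isometric to $U$.
Thus $V=W\perp W^\perp$, where $W^\perp$ is nondegenerate of dimension
\[
  (k+1)-(k-3)=4.
\]
As $V$ has square discriminant and $W$ has nonsquare discriminant,
$W^\perp$ has nonsquare discriminant.

A nondegenerate four-dimensional space containing a totally isotropic plane
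is an orthogonal sum of two hyperbolic planes, so it has square
discriminant.  Hence the totally isotropic subspaces of $W^\perp$ have
dimension at most one.  By \eqref{eq:gram}, the subspace $X(\ker\Pi)$ is
totally isotropic and is contained in $W^\perp$.
\end{proof}

Two vectors are parallel only if every alternating form vanishes on them.
When the vectors are linear combinations of the vertices, this is a linear
relation among quantities attached to the edges.
Proposition~\ref{prop:criterion} is designed for relations of that kind.

\begin{proof}[Proof of Theorem~\ref{thm:clique-free}]
Let $y_i=(s_i,x_i)$, $1\le i\le k$, be a clique of $\Gamma$.  Its labels
are distinct elements of $\F_p$, so the Vandermonde matrix
$(s_i^l)_{0\le l\le k-1,\,1\le i\le k}$ is invertible over $\F_p$.  It
follows that the points $\pi(s_i)$ affinely span $U$.  It also follows that
there are $\alpha,\beta\in\F_p^k$ such that, for $0\le l\le k-1$,
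\begin{equation}\label{eq:moments}
  \sum_i\alpha_is_i^l=
  \begin{cases}1,&l=k-2,\\0,&\text{otherwise},\end{cases}
  \qquad
  \sum_i\beta_is_i^l=
  \begin{cases}1,&l=k-1,\\0,&\text{otherwise}.\end{cases}
\end{equation}

The equations with $l\le k-3$ say that $\alpha$ and $\beta$ have sum zero
and that $\sum_i\alpha_i\pi(s_i)=\sum_i\beta_i\pi(s_i)=0$.  By
\eqref{eq:D-as-distance} and Lemma~\ref{lem:parallel}, the vectors
\[
  u=\sum_i\alpha_ix_i,\qquad w=\sum_i\beta_ix_i
\]
are linearly dependent, so $\omega(u,w)=0$.  The coefficients lie in
$\F_p$, and hence
\[
  \sum_{i,j}\alpha_i\beta_j\Tr\omega(x_i,x_j)=\Tr\omega(u,w)=0.
\]
The equations with $l=k-2$ and $l=k-1$ give
\[
  \sum_{i,j}\alpha_i\beta_j\,g(s_i,s_j)=1\cdot1-0\cdot0=1.
\]
In both sums the terms with $i=j$ are zero.  Subtracting, we obtain
\[
  \sum_{i\ne j}\alpha_i\beta_j\,v(y_i,y_j)=-1.
\]
By Proposition~\ref{prop:criterion}, $H=\Gamma^v$ contains no $K_k$.
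\end{proof}

\begin{remark}
The passage to the cover is necessary.  The space $V$ contains an isometric
copy of $U$, and placing the points $\pi(1),\dots,\pi(m)$ in that copy
gives a $K_m$ in $\Gamma$.  Note also that the proof uses only that
$\omega$ is alternating.  The particular choice in \eqref{eq:forms} is made
for the sake of the spectrum.
\end{remark}

\section{The twisted sphere estimate}\label{sec:estimate}

Detecting the equation $Q(x-x')=D$ with additive characters gives
\begin{equation}\label{eq:expansion}
  T_{D,c}=\frac1q\sum_{t\in F}\psi(-tD)\,K_t,
  \qquad
  K_t(x,x')=\psi\bigl(tQ(x-x')+c\,\omega(x,x')\bigr).
\end{equation}
For most $t$ the operator $K_t$ has norm $q^{N/2}$.  The triangle
inequality therefore misses Theorem~\ref{thm:sphere} by a factor $\sqrt q$.
We recover this factor by diagonalizing almost all the $K_t$ at once.

The only substantial input is the following form of Weil's bound
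\cite{Weil}; see \cite{CM} for mixed sums with rational arguments.  Let
$S\subset F$ contain $0$, let $\chi_s$ ($s\in S$) be characters of
$F^\times$, possibly trivial, and let $a\in F^\times$ and $b\in F$.  Then
\begin{equation}\label{eq:weil}
  \Biggl|\sum_{t\in F\setminus S}\ \prod_{s\in S}\chi_s(t-s)\,
  \psi\Bigl(at+\frac bt\Bigr)\Biggr|\le(|S|+1)\sqrt q.
\end{equation}
Indeed, the associated rank-one sheaf on
$\mathbb P^1\setminus(S\cup\{\infty\})$ has Swan conductor $1$ at $\infty$
and at most $1$ at $0$, and it is tame elsewhere.  Its only nonzero
compactly supported cohomology is thus in degree one, of dimension at most
$|S|+1$.

We write $\eta$ for the quadratic character of $F^\times$ and
$\mathfrak g=\sum_{u\in F}\psi(u^2)$ for the Gauss sum.  Then
$|\mathfrak g|=\sqrt q$, and
\begin{equation}\label{eq:gauss}
  \sum_{u\in F}\psi(tu^2+\zeta u)
  =\eta(t)\,\mathfrak g\,\psi\Bigl(-\frac{\zeta^2}{4t}\Bigr)
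  \qquad(t\ne0).
\end{equation}

\subsection{A single plane}

For $\gamma\in F^\times$ and $t\in F$, let $P_{t,\gamma}$ be the operator
on $\C^{F^2}$ with kernel
\[
  P_{t,\gamma}\bigl((a,b),(a',b')\bigr)
  =\psi\bigl(t(a-a')(b-b')+\gamma(ab'-a'b)\bigr).
\]

\begin{lemma}[Common eigenbasis]\label{lem:plane}
Fix $\gamma\in F^\times$.  There is an orthonormal basis of $\C^{F^2}$
such that each basis vector $f$ has an associated character $\chi$ of
$F^\times$ with
\[
  P_{t,\gamma}f=q\,\chi\Bigl(\frac{t-\gamma}{t+\gamma}\Bigr)f
  \qquad\text{for all }t\ne\pm\gamma.
\]
For $t=\pm\gamma$ one has $\|P_{t,\gamma}\|=q^{3/2}$.
\end{lemma}

\begin{proof}
For $\kappa\in F$ and $h\in\C^F$, put
\[
  (\Phi_\kappa h)(a,b)=q^{-1/2}\,h(a-\kappa)\,
  \psi\bigl(\gamma(a-2\kappa)b\bigr).
\]
Each $\Phi_\kappa$ is an isometry.  Summing over $b$ shows that different
$\kappa$ give orthogonal images, and by dimension these images span
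$\C^{F^2}$.

We evaluate $P_{t,\gamma}\Phi_\kappa h$ at $(a,b)$.  Put $A=a-\kappa$ and
$A'=a'-\kappa$.  The argument of $\psi$ in the sum over $(a',b')$ is
\[
  \bigl(t(A'-A)+\gamma(A+A')\bigr)b'
  +\bigl(t(A-A')-\gamma(A'+\kappa)\bigr)b.
\]
The sum over $b'$ vanishes unless $t(A-A')=\gamma(A+A')$.  In that case it
contributes a factor $q$, and the coefficient of $b$ becomes
$\gamma(A-\kappa)=\gamma(a-2\kappa)$.  Consequently
\[
  P_{t,\gamma}\Phi_\kappa=q\,\Phi_\kappa M_t,
  \qquad
  (M_th)(A)=\sum_{A':\,(t+\gamma)A'=(t-\gamma)A}h(A').
\]

For $t\ne\pm\gamma$, the operator $M_t$ is the dilation
$h(A)\mapsto h\bigl(\frac{t-\gamma}{t+\gamma}A\bigr)$.  The indicator
function of $0$ and the characters of $F^\times$, extended by zero, form an
orthogonal eigenbasis for all dilations.  We associate the trivial
character with the indicator function.  Normalizing these functions and
applying the maps $\Phi_\kappa$ gives the required basis.

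Finally, $M_\gamma h$ is the constant function $h(0)$, while
$M_{-\gamma}h$ is $\sum_{A'}h(A')$ times the indicator function of $0$.
Both operators have norm $\sqrt q$.
\end{proof}

\subsection{The sum over the parameter}

\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
Recall that $(N-1)/2=k/2$.

\medskip
\noindent\textit{Step 1: the untwisted operator.}
The operator $T_{D,0}$ is a convolution, so the functions
$x\mapsto\psi(2B(\xi,x))$, $\xi\in V$, form an orthogonal eigenbasis.  In
\eqref{eq:expansion} we have $K_0=J_V$.  Since $Q$ has square discriminant,
it is equivalent to a sum of $N$ squares.  By \eqref{eq:gauss}, the
eigenvalue of $T_{D,0}-q^{-1}J_V$ at $\xi$ is therefore
\[
  \frac{\mathfrak g^N}{q}\sum_{t\ne0}\eta(t)^N
  \psi\Bigl(-Dt-\frac{Q(\xi)}{t}\Bigr).
\]
By \eqref{eq:weil} with $S=\{0\}$, this has absolute value at most
$2q^{(N-1)/2}$.

\medskip
\noindent\textit{Step 2: tensor decomposition.}
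Now let $c\ne0$.  By \eqref{eq:forms},
\[
  K_t=P_{t,c}\otimes P_{t,2c}\otimes\dots\otimes P_{t,rc}\otimes L_t,
\]
where $L_t(z,z')=\psi(t(z-z')^2)$ and the last factor is absent for even
$N$.  For $t\ne0$, the function $z\mapsto\psi(\zeta z)$ is an eigenvector
of $L_t$ with the eigenvalue in \eqref{eq:gauss}.  Also $\|L_0\|=q$.  Put
\[
  S=\{0,\pm c,\pm2c,\dots,\pm rc\}.
\]
These $2r+1$ elements are distinct, because $p>2r$.

\medskip
\noindent\textit{Step 3: the exceptional parameters.}
If $t=\pm jc$, the $j$th factor of $K_t$ has norm $q^{3/2}$, the other
plane factors have norm $q$, and $L_t$ has norm $\sqrt q$.  If $t=0$, all
plane factors have norm $q$, and so does $L_0$.  In each case
$\|K_t\|\le q^{(N+1)/2}$.  The terms of \eqref{eq:expansion} with $t\in S$
thus have total norm at most $(2r+1)q^{(N-1)/2}$.

\medskip
\noindent\textit{Step 4: the remaining parameters.}
By Lemma~\ref{lem:plane}, the operators $K_t$ with $t\notin S$ have a
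common orthonormal eigenbasis.  Let $\epsilon=N-2r\in\{0,1\}$.  Each
eigenvalue of $q^{-1}\sum_{t\notin S}\psi(-tD)K_t$ has the form
\[
  q^{r-1}\mathfrak g^{\epsilon}
  \sum_{t\notin S}\eta(t)^{\epsilon}
  \prod_{j=1}^r\chi_j\Bigl(\frac{t-jc}{t+jc}\Bigr)\,
  \psi\Bigl(-Dt-\frac{\epsilon\zeta^2}{4t}\Bigr)
\]
for some characters $\chi_j$ and some $\zeta\in F$.  As $D\ne0$, the bound
\eqref{eq:weil} applies.  It shows that the eigenvalue has absolute value
at most $(2r+2)q^{(N-1)/2}$.

Adding the last two steps gives $\|T_{D,c}\|\le(4r+3)q^{k/2}$, and
$4r+3\le2k+5$.
\end{proof}

\subsection{Application to Tur\'an's theorem}

For $D\in F^\times$, let $\nu(D)$ be the number of $x\in V$ with $Q(x)=D$.
It is even, since the solutions come in pairs $\pm x$.  Applying the first
bound of Theorem~\ref{thm:sphere} to a constant function gives
\begin{equation}\label{eq:sphere-size}
  |\nu(D)-q^k|\le2q^{k/2}.
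\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $A_{G_0}$ be the adjacency matrix of $G_0$, and let $J$ be the all-ones
matrix of the same size.  Decompose both as in
Proposition~\ref{prop:blocks}.  By \eqref{eq:voltage}, the $c$th summand of
$A_{G_0}$ is an $m\times m$ block matrix whose $(s,s')$ block is
\[
  \exp\bigl(-2\pi i\,c\,g(s,s')/p\bigr)\,T_{D(s,s'),c}.
\]
The corresponding block of $(pq)^{-1}J$ is $q^{-1}J_V$ for $c=0$ and zero
otherwise.  An $m\times m$ block matrix has norm at most $m$ times the
largest norm of a block.  Hence Theorem~\ref{thm:sphere} gives
\begin{equation}\label{eq:G0}
  \bigl\|A_{G_0}-(pq)^{-1}J\bigr\|\le(2k+5)\,mq^{k/2}.
\end{equation}

The graph $G_0$ is nearly regular, and we correct its degrees inside the
parts.  A vertex with label $s$ has degree
\[
  d_s=\sum_{s'\in[m]}\nu\bigl(D(s,s')\bigr).
\]
Put $d=\max_sd_s$.  By \eqref{eq:sphere-size},
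\[
  |d-mq^k|\le2mq^{k/2},
  \qquad
  0\le d-d_s\le4mq^{k/2},
\]
and $d-d_s$ is even.  Since $q^{k/2}\ge q^2>m^{16}$, we obtain the stated
bounds on $d$, and also $\nu(2)\ge4mq^{k/2}$.  For each $s$, choose a set
\[
  R_s\subset\{x\in V:Q(x)=2\},
  \qquad R_s=-R_s,\qquad |R_s|=d-d_s,
\]
for instance the first pairs $\pm x$ in a fixed ordering.  Let $G$ be
obtained from $G_0$ by joining $(s,x,\tau)$ to $(s,x+y,\tau)$ for all
$y\in R_s$.  These edges are new, since $D(s,s)=1\ne2$.  Thus $G$ is
$d$-regular and contains $H$.

The added graph has maximum degree at most $4mq^{k/2}$, so its adjacency
matrix has at most this norm.  With \eqref{eq:G0}, we get
\[
  \bigl\|A_G-(pq)^{-1}J\bigr\|\le(2k+9)\,mq^{k/2}.
\]
The matrix $J$ vanishes on the orthogonal complement of the constant
functions, so this is the required eigenvalue bound.

The edges of $G$ outside $H$ are those joining equal labels.  Each vertex
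lies on at most
\[
  \nu(1)+4mq^{k/2}\le\tfrac32q^k\le 2d/m
\]
of them.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:turan}]
By Theorems~\ref{thm:clique-free} and~\ref{thm:main}, $H$ is a $K_k$-free
spanning subgraph of $G$ with minimum degree at least $(1-2/m)d$, and
\begin{equation}\label{eq:ratios}
  \frac{3}{4pq}\le\frac dn\le\frac{5}{4pq},
  \qquad
  \frac\lambda d\le\frac43(2k+9)\,q^{-k/2}.
\end{equation}

For (1), fix $m\ge\max\{k,2/\varepsilon\}$ and a prime $p$ as in
\eqref{eq:parameters}, which exists by Dirichlet's theorem.  Let $e$ tend
to infinity through odd values.  Then $n=\Theta(q^{k+1})$,
$d=\Theta(q^k)$ and $\lambda=O(q^{k/2})$.

For (2), fix instead an odd $e$ with $\theta(1+1/e)<k/2$.  Let $p$ tend to
infinity through the primes congruent to $5$ modulo $8$, and let $m$ be the
largest integer with $m^{2k}<p$.  By \eqref{eq:ratios},
$d/n=\Theta(q^{-1-1/e})$ and $\lambda/d=O(q^{-k/2})$, so \eqref{eq:ssv}
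holds.  Moreover $n\le p^{e(k+1)+2}$ and $m\ge p^{1/(2k)}-1$.  Hence
$2/m\le n^{-\delta}$ for all large $p$, with $\delta>0$ depending only on
$k$ and $e$.
\end{proof}

\section{Equal distances}\label{sec:equal}

One would like to dispense with the labels and obtain a pseudorandom graph
that is itself $K_k$-free.  The edges inside the parts cannot simply be
left out.  A part would then be an independent set of size $n/m$, and by
Hoffman's bound a $d$-regular graph with such a set has an eigenvalue at
most $-d/(m-1)$.

Nor does the proof of Theorem~\ref{thm:clique-free} apply inside a part.
If $Q(x_i-x_j)=D\ne0$ for all $i\ne j$, the Gram matrix of
$x_2-x_1,\dots,x_k-x_1$ is
\[
  \frac D2\,\bigl(I+J_{[k-1]}\bigr),
\]
which has corank at most one.  Our argument needs corank two in order to
produce the pair $u,w$, and it is the variation of the distances $D(s,s')$
that supplies it.

In the other direction, labels in a space of dimension $k-4$ would allow
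$\dim V=k+2$.  The proof of Lemma~\ref{lem:parallel} would then give three
dependent vectors.  Their dependence is a cubic condition on the vertices,
which Proposition~\ref{prop:criterion} does not detect.

The infimum of the exponents $\theta$ for which \eqref{eq:ssv} implies
Tur\'an's theorem for $K_k$ is thus confined to the interval $[k/2,\,k-2]$.
The two ends agree for $k=4$.  For $k=5$, the first undecided case, the
infimum lies between $5/2$ and $3$.

\end{document}
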